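\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}
\def\R{\mathbb R}\def\E{\mathbb E}\def\M{\mathbb M}\def\bA{\mathbb A}
\def\cA{\mathcal A}\def\cX{\mathcal X}\def\cY{\mathcal Y}\def\cE{\mathcal E}
\def\cD{\mathcal D}\def\cL{\mathcal L}\def\cU{\mathcal U}\def\cH{\mathcal H}
\def\eps{\epsilon}\def\lel{\preccurlyeq}\def\lin{{\rm lin}}
\DeclareMathOperator{\Var}{Var}

\title{Weak limits of the Sinkhorn divergence with vanishing regularization: potentials, null laws and optimal tests}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find the null distribution of the empirical Sinkhorn divergence when the regularization $\eps$ tends to zero with the sample size $n$. The data may have any measurable density, bounded above and below, on a connected Lipschitz domain or submanifold of dimension $d$. For equal sample sizes and $d\ge4$ we only require $n\eps^{d/2}\ge(\log n)^C$, a range which is optimal up to the logarithm for $d>4$. We first linearize the Sinkhorn potentials in the uniform norm. We then show that the limit of the divergence is Gaussian if and only if $d\ge4$. For $d>4$ its variance is explicit and depends on the distribution only through the volume of its support. On domains of dimension $d\le3$ the limit is a chi-square series governed by a weighted Laplacian. Finally, we prove that the permutation test based on the Sinkhorn divergence attains the minimax separation rate in Wasserstein distance against smooth alternatives.
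\end{abstract}

\section{Introduction}
The Wasserstein distance,
$$W_2^2(P,Q)=\min_{\pi\in\Pi(P,Q)}\int|x-y|^2d\pi(x,y),$$
is a natural basis for testing whether two distributions agree. In computations it is usually replaced by its entropic regularization \cite{Cut},
\begin{align}
S_\eps(P,Q)&=\min_{\pi\in\Pi(P,Q)}\int\tfrac12|x-y|^2d\pi+\eps\,{\rm KL}(\pi\mid P\otimes Q)\nonumber\\
&=\max_{f,g}\int f\,dP+\int g\,dQ-\eps\iint\Big(e^{(f(x)+g(y)-\frac12|x-y|^2)/\eps}-1\Big)dP\,dQ.\label{dual}
\end{align}
The optimal plan is $\pi_{P,Q}=\xi_{P,Q}\,P\otimes Q$, where $\xi_{P,Q}$ is the exponential in \eqref{dual} at the optimal potentials $(f_{P,Q},g_{P,Q})$. These extend to smooth functions on the whole space through
\begin{equation}\label{opt}
\int\xi_{P,Q}(x,\cdot)\,dQ=\int\xi_{P,Q}(\cdot,y)\,dP=1\quad\text{for all }x,y.
\end{equation}
The associated test statistic is the Sinkhorn divergence \cite{GPC,Feydy},
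$$D_\eps(P,Q)=S_\eps(P,Q)-\tfrac12S_\eps(P,P)-\tfrac12S_\eps(Q,Q).$$

For fixed $\eps$, its null law was found by Gonz\'alez-Sanz, Loubes and Niles-Weed \cite{GLN}; see also \cite{GKRS}. Let $P_n,P_m'$ be independent empirical measures of $P$ and put $n'=nm/(n+m)$. Let $\cA$ be the operator on $L^2(P)$ with kernel $\xi_{P,P}$, and $1>\lambda_1\ge\lambda_2\ge\dots\ge0$ its eigenvalues on centered functions. Their expansion gives
\begin{equation}\label{fixed}
n'D_\eps(P_n,P_m')\xrightarrow{w}\frac\eps2\sum_{j\ge1}\theta_jZ_j^2,\qquad\theta_j=\frac{\lambda_j}{1-\lambda_j^2},
\end{equation}
with $Z_j$ i.i.d.\ standard Gaussian.

The parameter $\eps$ acts as a squared bandwidth: the form behind \eqref{fixed} gives almost no weight to features finer than $\sqrt\eps$. For inference on $W_2$ itself, $\eps$ should therefore tend to zero, possibly as fast as the squared distance $n^{-2/d}$ between neighboring observations. Two questions arise. What is the null law in this regime? And does the resulting test detect differences in $W_2$ as well as any test can?

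We answer both. Suppose that $P$ has a density bounded above and below on a compact connected Lipschitz submanifold $\cX$ of dimension $d$, possibly with boundary, that $m=n$, and that
\begin{equation}\label{introrange}
\eps\to0,\qquad n\,\eps^{\max(d,4)/2}\ge(\log n)^{C}.
\end{equation}
Theorem~\ref{T:law} shows that the standardized divergence is asymptotically Gaussian exactly when $d\ge4$. For $d>4$, Corollary~\ref{C:explicit} gives
$$n'\eps^{d/4-1}\big(D_\eps(P_n,P_m')-\E D_\eps(P_n,P_m')\big)\xrightarrow{w}\mathcal N\Big(0,\frac{\zeta(d/2-1)\,{\rm Vol}(\cX)}{2(4\pi)^{d/2}}\Big),$$
where $\zeta$ is Riemann's function. In contrast with \eqref{fixed}, the density has disappeared from the limit. Both the centering and the scaling can be computed from the data. On a domain of dimension $d\le3$ the limit of $n'(D_\eps-\E D_\eps)$ is instead $\sum_j(Z_j^2-1)/(2\Lambda_j)$, where the $\Lambda_j$ are the Neumann eigenvalues of the Laplacian weighted by $P$. Unequal sample sizes and the one-sample problem are covered at the price of one more power of $\eps$ in \eqref{introrange}.

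Theorem~\ref{T:test} concerns power. Consider distributions on $[0,1]^d$ whose optimal transport map is bi-Lipschitz and lies in $H^{s+1}$, with $s>\max(d,4)/4$. With a suitable $\eps$, the permutation test based on $D_\eps$ detects every such alternative for which $W_2(P,Q)$ exceeds a constant times
\begin{equation}\label{rate}
\rho_n=\begin{cases}n^{-1/2},&d\le3,\\ n^{-1/2}(\log n)^{1/4},&d=4,\\ n^{-2(s+1)/(4s+d)},&d\ge5.\end{cases}
\end{equation}
No test attains a smaller order.

The implicit function arguments used for fixed $\eps$ do not reach the range \eqref{introrange}. The inverse of the linearized Schr\"odinger system has norm of order $1/\eps$, whereas the sampling noise may be small only by a power of $\log n$. We argue instead that the error of the linearization is a concentrated random variable. The difference between the potentials of two data sets solves an exact linear equation for a reversible random walk. Estimates for its Green function show that each observation has a small influence on the error. The part of the error which is amplified by $1/\eps$ changes sign when the two samples are exchanged, so it concentrates around zero.

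We do not claim that our range of $\eps$ is optimal for $d<4$ or for unequal sample sizes. We also leave open the power of the test for $s\le\max(d,4)/4$.

\subsection{State of the art}
For fixed $\eps$, limits of potentials, plans and divergences are given in \cite{GLN,GKRS,GH}, and the second-order structure of the divergence is studied further in \cite{LLMST,SGM}. Vanishing regularization is treated on finite spaces in \cite{BCP,KTM}. For continuous distributions the closest work is that of Mordant \cite{Mor}, on limits of potentials and plans for smooth measures with decreasing $\eps$. Bounds with explicit dependence on $\eps$ appear in \cite{Str,GNS,Bel}, and the spectral convergence of $\cA$ for smooth densities in \cite{WR}. We know of no earlier null law for the Sinkhorn divergence of a continuous distribution with $\eps\to0$, and of no minimax result for the associated test.

Without regularization, Feng and Mordant \cite{FM} and Feng \cite{Feng} obtained the fluctuations of the cost between the uniform measure on the torus and its empirical version. There too the critical dimension is four. At $\eps=n^{-2/d}$ our variance formula has the order $n^{-1-4/d}$ found in \cite{Feng}. We do not use these results.

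Minimax testing of smooth densities goes back to Ingster \cite{Ing}. Quadratic statistics with shrinking bandwidth are studied in \cite{Hall,LY,KBW}, and histogram tests for $W_1$ in \cite{DNNR}. Our proofs borrow the Efron--Stein linearization from \cite{dBL} and the heat kernel methods of Nash and Davies from \cite{CKS}. The use of Green function bounds inside a concentration inequality comes from stochastic homogenization \cite{GO}.

\subsection{Outline of the paper}
Section~\ref{S:pot} linearizes the potentials and deduces a variance bound for the plans. Section~\ref{S:div} gives the weak limits of the divergence. Section~\ref{S:test} treats the two-sample test. Appendix~\ref{A:kernel} collects facts about the population problem, and Appendix~\ref{A:green} proves the Green function estimate.

\subsection{Notations}\label{S:not}
Let $P$ have compact support $\cX\subset\R^{d_0}$, and put
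$$\cE_r(f)=r^{-d-2}\iint_{|x-y|\le r}(f(x)-f(y))^2dP\,dP.$$
We call $P$ \emph{$(d,L)$-regular} if ${\rm diam}\,\cX\le L$ and, for $x\in\cX$, $0<r\le\ell\le1$ and $f\in L^2(P)$,
\begin{equation}\label{regular}
L^{-1}r^d\le P(B(x,r))\le Lr^d,\qquad \Var_P(f)+\cE_\ell(f)\le L\,\cE_r(f).
\end{equation}
A \emph{Lipschitz $d$-manifold} is a compact connected set in which every point has a relative neighborhood bi-Lipschitz equivalent to a convex body of $\R^d$. If $\cX$ is such a set and $P=p\,\cH^d|_\cX$, with $p$ measurable and bounded away from $0$ and $\infty$, then $P$ is regular (Lemma~\ref{L:examples}). Here $\cH^d$ is Hausdorff measure.

In Sections~\ref{S:pot} and~\ref{S:div}, $P$ is $(d,L)$-regular, and $P_n,P_m'$ are the empirical measures of $(X_i),(Y_i)$ in one of two designs.
\begin{itemize}
\item[(B)] $m=n$, and the $(X_i,Y_i)$ are i.i.d.\ exchangeable pairs with marginals $P$. We set $\kappa=1$. This includes two independent samples of equal size.
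\item[(U)] The two samples are independent and i.i.d.\ from $P$, with $n\le m\le\infty$. We set $\kappa=\eps^{-1/2}$. If $m=\infty$, then $P_m'=P$ and $n'=n$.
\end{itemize}
Put $h=\sqrt\eps$, $d_*=\max(d,4)$ and $N=nh^{d_*}$. Our standing assumption is that $n$ is large and
\begin{equation}\label{range}
\eps\le\eps_0,\qquad N\ge\kappa^2(\log n)^{C_*},
\end{equation}
for a small $\eps_0$ and a large $C_*$ depending only on $(d,d_0,L)$. We write $A\lesssim B$ if $A\le CB$, and $A\lel B$ if $A\le C(\log n)^CB$. Here $C$ depends on $(d,d_0,L)$ but not on $C_*$, which is chosen last. An event holds \emph{with overwhelming probability} (w.o.p.) if it fails with probability $O(n^{-K})$ for every $K$, uniformly in $P$, $m$ and $\eps$.

For a kernel $K$ and a measure $\nu$, let $K\nu=\int K(\cdot,z)\,d\nu(z)$. We use $k=\xi_{P,P}$ and
$$\gamma(x,y)=h^{-d}e^{-|x-y|/h},\quad H(x,y)=(h+|x-y|)^{-d},\quad G(x,y)=h^{-2}(h+|x-y|)^{-(d-2)_+}.$$
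On $\cX$ we have $\gamma\lesssim H$, $\gamma\lesssim G$, $h^{-2}\lesssim G\le n/N$ and $G(x,z)\le(1+|x-y|/h)^dG(y,z)$. Summation over dyadic annuli gives
\begin{equation}\label{kernels}
GP\asymp h^{-2},\qquad\int G(x,\cdot)^2dP\lel\frac nN,\qquad\int H(x,y)G(y,z)\,dP(y)\lel G(x,z).
\end{equation}
For the last bound, treat $|y-z|\ge|x-z|/2$ and its complement separately.

Let $\eta=h/\log n$. The \emph{cells} are the Voronoi cells in $\cX$ of a maximal $\eta$-separated set. Each has mass of order $\eta^d$. For $x\in\cX$, let $B_x\subset\R^{d_0}$ be the closed ball of radius $\eta$ around the center of the cell of $x$. Set
$$\|\varphi\|_x=\sum_{l\le d_0+1}\eta^l\sup_{B_x}|\nabla^l\varphi|,\qquad\|\varphi\|_*=\max_x\|\varphi\|_x.$$
For functions of two variables, $\|\cdot\|_{x,y}$ is the analogous norm on $B_x\times B_y$, with up to $d_0+1$ derivatives in each variable. These norms are submultiplicative up to constants. Potentials are normalized by $\int f_{\alpha,\beta}\,dP=\int g_{\alpha,\beta}\,dP$, so that $f_{\alpha,\alpha}=g_{\alpha,\alpha}$.

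\section{Linearization of the Sinkhorn potentials}\label{S:pot}
The main result of this section is that, under the null, the first-order expansion of \cite{GLN} remains valid in the whole range \eqref{range}. The operator $1-\cA^2$ is inverted on centered functions.

\begin{Theorem}\label{T:pot}
Assume \eqref{range}, and let $\alpha=(1-t)P+tP_n$ and $\beta=(1-t)P+tP_m'$. With overwhelming probability, for all $t\in[0,1]$,
$$\frac1\eps\begin{pmatrix}f_{\alpha,\beta}-f_{P,P}\\ g_{\alpha,\beta}-f_{P,P}\end{pmatrix}
=\begin{pmatrix}(1-\cA^2)^{-1}\big(\cA k(\alpha-P)-k(\beta-P)\big)\\ (1-\cA^2)^{-1}\big(\cA k(\beta-P)-k(\alpha-P)\big)\end{pmatrix}+\begin{pmatrix}r_1\\r_2\end{pmatrix},$$
where the linear term is $\lel N^{-1/2}$ in the norm $\|\cdot\|_*$, and $\|r_1\|_*+\|r_2\|_*\lel\kappa/N$. The same holds for the pairs $(\alpha,\alpha)$ and $(\beta,\beta)$.
\end{Theorem}

\subsection{Proof of Theorem~\ref{T:pot}}
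We work on two copies of the support, $\cY=\cX\times\{1,2\}$. A pair $(\alpha,\beta)$ becomes a measure $\mu$ on $\cY$, and $\mu_0=(P,P)$. Let $\varsigma=1$ on the first copy and $\varsigma=-1$ on the second. Distances and the kernels $\gamma,H,G$ ignore the label of the copy. We regard $k$ and $\xi_\mu=\xi_{\alpha,\beta}$ as symmetric kernels on $\cY$ which vanish when the labels agree. Put $\bA\varphi=k(\varphi\mu_0)$. Functions and equations are understood on the union of the balls $B_x$, in each copy.

Write the display in the theorem as $\varphi_\mu=\varphi_\mu^\lin+r_\mu$. Then
\begin{equation}\label{system}
\xi_\mu(x,y)=k(x,y)e^{\varphi_\mu(x)+\varphi_\mu(y)},\qquad\xi_\mu\mu=1,\qquad(1+\bA)\varphi_\mu^\lin=-k(\mu-\mu_0),
\end{equation}
and $\varsigma\varphi_\mu$, $\varsigma\varphi^\lin_\mu$ have $\mu_0$-integral zero.

\medskip\noindent{\it Step 1: Linear estimates.}
Call $\mu$ \emph{$\delta$-close} if, for every cell $E$ and smooth $\varphi$,
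$$\Big|\int_E\varphi\,d(\mu-\mu_0)\Big|\le\delta\int_E\|\varphi\|_x\,d\mu_0(x).$$
We always take $\delta$ below a small constant. Then $\mu$ and $\mu_0$ give comparable masses to each cell. They can thus be exchanged, up to constants, in integrals of positive functions that vary by a bounded factor on cells.

A \emph{$\delta$-environment} consists of a $\delta$-close $\mu$ and a symmetric kernel $\hat k=(1+\psi)k$ with $\|\psi\|_{x,y}\le\delta$ for all $x,y$. Its generator and Dirichlet form are
$$\cL w(x)=\int\hat k(x,y)(w(x)-w(y))\,d\mu(y),$$
$$\cD(w,w')=\int w'\,\cL w\,d\mu=\frac12\iint\hat k(x,y)(w(x)-w(y))(w'(x)-w'(y))\,d\mu\,d\mu.$$
Those of $(\mu_0,k)$ are $\cL_0=1-\bA$ and $\cD_0$. Let $[w]_{x,y}$ be the $\|\cdot\|_{x,y}$ norm of $(x',y')\mapsto w(x')-w(y')$. The next lemma is proved in Appendix~\ref{A:green}.

\begin{Lemma}\label{L:green}
Let $\nu,\nu'$ be nonzero finite positive measures on $\cY$. In a $\delta$-environment, suppose that $\cL w=F$, $\int w\,d\mu_0=0$ and $\|F\|_x\lesssim\gamma\nu(x)$ for all $x$. Then
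\begin{gather}
\|w\|_x\lel G\nu(x),\label{green1}\\
\iint\|k\|_{x,y}\,[w]_{x,y}^2\,\frac{G\nu'(x)}{G\nu(x)}\,d\mu_0\,d\mu_0\lel\iint G\,d\nu\,d\nu'.\label{green2}
\end{gather}
In particular, taking $\nu'=\mu_0$,
\begin{equation}\label{green3}
\iint\|k\|_{x,y}\,[w]_{x,y}^2\,\frac{d\mu_0\,d\mu_0}{G\nu(x)}\lel\nu(\cY).
\end{equation}
\end{Lemma}

It follows that a small change of environment changes the solution by a small \emph{relative} amount, with no loss of a power of $h$.

\begin{Lemma}\label{L:compare}
In Lemma~\ref{L:green}, suppose also that $\cL_0w_0=F_0$, $\int w_0\,d\mu_0=0$ and $\|F-F_0\|_x\lesssim\delta\gamma\nu(x)$. Then $|w-w_0|\lel\delta\,G\nu$ on $\cY$.
\end{Lemma}
\begin{proof}
Fix $z\in\cY$. Let $\Gamma_z$ be the centered solution of $\cL_0\Gamma_z=k(z,\cdot)-\frac12$, which exists by the spectral gap in Lemma~\ref{L:spectrum}. Lemma~\ref{L:green} applies to it with the measure $\nu_z=\delta_z+\mu_0$, and $G\nu_z\asymp G(z,\cdot)$. We have $\bA(w-w_0)(z)=\cD_0(w-w_0,\Gamma_z)$. Since $1=\cL_0+\bA$, this gives
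\begin{equation}\label{identity}
\begin{split}
(w-w_0)(z)={}&(\cL_0-\cL)w(z)+(F-F_0)(z)\\
&+\int F\,\Gamma_z\,d\mu-\int F_0\Gamma_z\,d\mu_0+(\cD_0-\cD)(w,\Gamma_z).
\end{split}
\end{equation}
By closeness and \eqref{green1}, the first line is $\lel\delta G\nu(z)$ in absolute value. The difference of the two integrals is $\lel\delta\int\gamma\nu(x)G(x,z)\,d\mu_0(x)\lel\delta G\nu(z)$, by \eqref{kernels}. Closeness in each variable gives
\begin{equation}\label{forms}
|(\cD_0-\cD)(w,\Gamma_z)|\lesssim\delta\iint\|k\|_{x,y}[w]_{x,y}[\Gamma_z]_{x,y}\,d\mu_0\,d\mu_0.
\end{equation}
Apply Cauchy--Schwarz with the weight $G\nu_z/G\nu$ on $[w]^2$ and its reciprocal on $[\Gamma_z]^2$. By \eqref{green2}, both resulting integrals are $\lel\iint G\,d\nu\,d\nu_z\lesssim G\nu(z)$.
\end{proof}

\noindent{\it Step 2: Comparison of two data sets.}
Let $\cU_\delta$ be the set of $\delta$-close pairs $\mu$ of probability measures with $\sup_\cY|\varphi_\mu|\le\delta$.

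\begin{Lemma}\label{L:two}
For $\mu,\mu'\in\cU_\delta$,
\begin{gather}
\|\varphi_\mu\|_*\lesssim\delta,\qquad\|(1+\bA)r_\mu\|_*\lesssim\delta^2,\qquad\sup|r_\mu|\lel\delta^2/h,\label{local}\\
\|\varphi_\mu-\varphi_{\mu'}\|_x\lel G|\mu-\mu'|(x),\qquad|r_\mu-r_{\mu'}|(x)\lel\delta\,G|\mu-\mu'|(x).\label{two}
\end{gather}
\end{Lemma}
\begin{proof}
Write $\varphi=\varphi_\mu$. By \eqref{system}, $e^{-\varphi}-1=k(\mu-\mu_0)+k((e^\varphi-1)\mu)$. Lemma~\ref{L:kernel} then gives $\|\varphi\|_*\lesssim\delta$. Up to $O(\delta^2)$ in $\|\cdot\|_*$, the left side is therefore $-\varphi$ and the last term is $\bA\varphi$. This proves the second bound.

Next put $\varphi'=\varphi_{\mu'}$, $\varphi^u=u\varphi+(1-u)\varphi'$, and
$$w=\varsigma(\varphi-\varphi'),\qquad\hat k(x,y)=k(x,y)\int_0^1e^{\varphi^u(x)+\varphi^u(y)}du.$$
Then $(\mu,\hat k)$ is a $C\delta$-environment, and $\xi_\mu-\xi_{\mu'}=\varsigma(x)\hat k(x,y)(w(x)-w(y))$. Integrating in $y$ against $\mu$ gives the exact equation
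\begin{equation}\label{exact}
\cL w=F:=\varsigma\,\xi_{\mu'}(\mu'-\mu).
\end{equation}
The function $w_0=\varsigma(\varphi_\mu^\lin-\varphi_{\mu'}^\lin)$ solves $\cL_0w_0=F_0:=\varsigma\,k(\mu'-\mu)$. Lemmas~\ref{L:green} and~\ref{L:compare} with $\nu=|\mu-\mu'|$ give \eqref{two}.

For the remaining bound take $\mu'=\mu_0$, so that $F=F_0$ and $w-w_0=\varsigma r_\mu$. The first line of \eqref{identity} is $O(\delta^2)$. By symmetrization,
$$\int F\,\Gamma_z\,d(\mu-\mu_0)=-\frac12\iint\varsigma(x)k(x,y)(\Gamma_z(x)-\Gamma_z(y))\,d(\mu-\mu_0)^{\otimes2}.$$
This term and \eqref{forms} are both $\lesssim\delta^2\iint\|k\|_{x,y}[\Gamma_z]_{x,y}\,d\mu_0\,d\mu_0$. By Cauchy--Schwarz and \eqref{green3}, the last integral is $\lel(\int G(z,\cdot)\,d\mu_0)^{1/2}\lesssim h^{-1}$.
\end{proof}

\noindent{\it Step 3: Size of the noise.}
We use Bernstein's inequality in the following form \cite{Pin}. Suppose that a martingale in a Hilbert space starts at zero, has increments bounded by $b$, and has total conditional variance at most $v$. Then its final norm exceeds $u$ with probability at most $2\exp(-u^2/(2v+2bu))$. In particular it is $\lel\sqrt v+b$ w.o.p.

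Point evaluation is bounded on the Sobolev space $H^{d_0+1}$ of a unit ball. Rescale each ball $B_x$ and apply the inequality in the dual of that space. A union bound over cells shows that $\mu_1=(P_n,P_m')$ is w.o.p.\ $\delta_1$-close, with $\delta_1\lel(n\eta^d)^{-1/2}\lel N^{-1/2}$.

The value $\varphi_{\mu_1}^\lin(x)$ is a sum of two centered sample averages. By \eqref{green1} for $\cL_0$, an observation at $z$ contributes a term $\lel G(x,z)$ to its average. By \eqref{kernels} we may take $v,b\lel1/N$, so $|\varphi_{\mu_1}^\lin(x)|\lel N^{-1/2}$ w.o.p. Here and in Step~4 the functions have Lipschitz constants at most $n^C$ on each cell. A union bound over a net of polynomial size therefore makes the estimate uniform in $x$.

We can thus fix $\delta=N^{-1/2}(\log n)^{C_0}$ such that w.o.p., for all $\mu_t=(1-t)\mu_0+t\mu_1$,
\begin{equation}\label{noise}
\mu_t\text{ is $\delta$-close}\quad\text{and}\quad\sup|\varphi_{\mu_t}^\lin|\le\delta/4.
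\end{equation}
By \eqref{system}, this also gives $\|\varphi_{\mu_t}^\lin\|_*\lesssim\delta$.

\medskip\noindent{\it Step 4: Concentration of the remainder.}
We claim that for each fixed $t$, w.o.p.,
\begin{equation}\label{claim}
\mu_t\in\cU_\delta\quad\Longrightarrow\quad\sup|r_{\mu_t}|\lel\kappa/N.
\end{equation}
In design (U) this is contained in \eqref{local}. Consider design (B), and write $r_{\mu_t}=(r_1,r_2)$. By \eqref{local}, $(1+\cA)(r_1+r_2)=O(\delta^2)$. Lemma~\ref{L:kernel} then gives $|r_1+r_2|\lesssim\delta^2$.

It remains to bound $\Theta=r_1(x)-r_2(x)$ for fixed $x$. Regard $\Theta$ as a function of the data $\omega=(\omega_i)_{i\le n}$, $\omega_i=(X_i,Y_i)$, on the set $\mathcal G=\{\omega:\mu_t\in\cU_\delta\}$. By \eqref{two} it is Lipschitz on $\mathcal G$, with a constant $K\lel\delta$, for the metric
$$\mathsf d(\omega,\omega')=\frac1n\sum_{i:\,\omega_i\ne\omega_i'}\big(\bar G(\omega_i)+\bar G(\omega_i')\big),\qquad\bar G(\omega_i)=G(x,X_i)+G(x,Y_i).$$
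No path in $\mathcal G$ from $\omega$ to $\omega'$ is needed for this. Extend $\Theta$ to all data sets by McShane's formula $\tilde\Theta(\omega)=\inf_{\omega'\in\mathcal G}\{\Theta(\omega')+K\mathsf d(\omega,\omega')\}$. The extension is bounded, universally measurable and $K$-Lipschitz. (If $\mathcal G$ is empty there is nothing to prove.)

Let $\omega^\dagger$ be obtained by exchanging the two samples. This operation preserves $\mathcal G$, $\mathsf d$ and the law of the data, and it changes the sign of $\Theta$. Hence $\frac12(\tilde\Theta(\omega)-\tilde\Theta(\omega^\dagger))$ is a $K$-Lipschitz extension of $\Theta$ \emph{with mean zero}. The increments of its Doob martingale are bounded by $K(\bar G(\omega_i)+\E\bar G(\omega_i))/n$. Bernstein's inequality applies with $v\lel K^2/N$ and $b\lesssim K/N$. So the extension is $\lel\delta N^{-1/2}\lel1/N$ w.o.p., which proves \eqref{claim}.

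For $(\alpha,\alpha)$ and $(\beta,\beta)$, Step~3 is unchanged and $r_1=r_2$. The bound on $r_1+r_2$ alone then gives \eqref{claim}.

\medskip\noindent{\it Step 5: Continuation in $t$.}
Work on the event where \eqref{noise} holds and \eqref{claim} holds on a grid of mesh $n^{-3}$. By \eqref{range}, the bound in \eqref{claim} is at most $\delta/4$. The function $t\mapsto\sup|\varphi_{\mu_t}|$ vanishes at $0$. It is continuous, by uniqueness of the potentials and the Arzel\`a--Ascoli theorem.

Suppose that it first reaches $\delta$ at a time $t^*$. At the preceding grid point it is at most $\delta/2$. By \eqref{two} the two values differ by $\lel n^{-2}$, a contradiction. Hence
\begin{equation}\label{good}
\text{w.o.p., }\ \mu_t\in\cU_\delta\ \text{ for all }t\in[0,1].
\end{equation}
Now \eqref{two} extends the bound on $r_{\mu_t}$ from the grid to every $t$. Finally $\|r\|_*\le\|\bA r\|_*+C\delta^2\lesssim\sup|r|+\delta^2$.\qed

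\subsection{A consequence for the plans}
\begin{Corollary}\label{C:plans}
Assume \eqref{range} in design {\rm(B)} with independent samples. Let $e$ be bounded and measurable on $\cX^2$, and zero on the diagonal. For $\pi=\pi_{P_n,P_n'}$ or $\pi=\pi_{P_n,P_n}$,
$$\Var\Big(\int e\,d\pi\Big)\lel\frac{I}{n\eps}+\frac{\|e\|_\infty^2}{n^{10}},\qquad I=\iint ke^2\,dP\,dP.$$
\end{Corollary}
\begin{proof}
Let $\mu=(\alpha,\beta)$ be the marginals of $\pi$. Replace one observation by an independent copy to obtain $\mu'=(\alpha',\beta')$. By \eqref{good} we may assume $\mu,\mu'\in\cU_\delta$. The increment is
$$\iint e(\xi_\mu-\xi_{\mu'})\,d\alpha\,d\beta+\iint e\,\xi_{\mu'}\,d(\alpha\otimes\beta-\alpha'\otimes\beta').$$
Since $\xi_{\mu'}\lesssim k$, Cauchy--Schwarz bounds the mean square of the second term by $CI/n^2$. For the first, use $|\xi_\mu-\xi_{\mu'}|\lesssim k|w(x)-w(y)|$ with $w$ as in \eqref{exact}. By \eqref{green3}, its square is
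$$\lel\frac1n\iint k(x,y)e(x,y)^2\,G|\mu-\mu'|(x)\,d\alpha(x)\,d\beta(y).$$
In this double sum, the terms not involving the replaced index are controlled by independence and $GP\lesssim h^{-2}$. The others form a fraction $O(1/n)$, and $G\le n/N$. The expectation is thus $\lel I/(n^2\eps)$. The Efron--Stein inequality concludes.
\end{proof}

\section{Weak limit of the divergence}\label{S:div}
Define $M(\cdot,y)=(1-\cA^2)^{-1}(k(\cdot,y)-1)$ and $\M(\nu,\nu')=\iint M\,d\nu\,d\nu'$. This is the bilinear form of \cite{GLN}. By Mercer's theorem, $M(x,y)=\sum_j\theta_je_j(x)e_j(y)$, where the $e_j$ are the centered eigenfunctions of $\cA$. Set
$$D_n=D_\eps(P_n,P_m'),\qquad U_n=\frac\eps2\,\M(P_n-P_m',P_n-P_m'),\qquad\sigma_n^2=\frac{\eps^2}{2n'^2}\sum_j\theta_j^2.$$
By Lemma~\ref{L:spectrum},
\begin{equation}\label{sigma}
n^2\sigma_n^2\asymp\begin{cases}1,&d<4,\\ \log(1/\eps),&d=4,\\ \eps^{2-d/2},&d>4,\end{cases}\qquad\text{so that}\qquad\sigma_n^2\gtrsim\frac{\eps^2}{nN}.
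\end{equation}

\begin{Theorem}\label{T:quad}
Under \eqref{range}, in either design,
$$\Var(D_n-U_n)\lel\frac{\kappa^2}{N}\,\sigma_n^2,\qquad\E|D_n-U_n|\lel\frac{\kappa\,\eps}{N^{3/2}},\qquad\Var(D_n)\lesssim\sigma_n^2.$$
\end{Theorem}

\begin{Theorem}\label{T:law}
Let the samples be independent, and let $\eps=\eps_n$ satisfy \eqref{range}. Then $\Var(D_n)\sim\sigma_n^2$, and the bounded Lipschitz distance between the laws of
$$\frac{D_n-\E D_n}{\sigma_n}\qquad\text{and}\qquad\frac{\sum_j\theta_j(Z_j^2-1)}{(2\sum_j\theta_j^2)^{1/2}}$$
tends to zero. If $\eps\to0$, they converge to $\mathcal N(0,1)$ if and only if $d\ge4$.

If $m<\infty$, $\E D_n$ may be replaced by the average $\bar D_n$ of $D_n$ over all permutations of the pooled sample. If $n\eps^{d_*}\ge\kappa^2(\log n)^{C_*}$, it may be replaced by $\frac{\eps}{2n'}\sum_j\theta_j$.
\end{Theorem}

\begin{Corollary}\label{C:explicit}
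In Theorem~\ref{T:law}, let $\eps\to0$ and $P=p\,\cH^d|_\cX$, where $\cX$ is a Lipschitz $d$-manifold and $p$ is measurable and bounded away from $0$ and $\infty$.
\begin{enumerate}[(i)]
\item If $d>4$, then
$$\E D_n\sim\frac{(1-2^{-d/2})\zeta(d/2)\,\cH^d(\cX)}{2(2\pi)^{d/2}}\,\frac{\eps^{1-d/2}}{n'},\qquad\sigma_n^2\sim\frac{\zeta(d/2-1)\,\cH^d(\cX)}{2(4\pi)^{d/2}}\,\frac{\eps^{2-d/2}}{n'^2}.$$
For $m<\infty$ this gives the pivot
$$\sqrt{\frac{(2^{d/2}-1)\,\zeta(d/2)}{\zeta(d/2-1)}\cdot\frac{n'}{\eps}}\ \frac{D_n-\bar D_n}{\sqrt{\bar D_n}}\xrightarrow{w}\mathcal N(0,1).$$
\item If $d\le3$ and $\cX$ is the closure of a Lipschitz domain of $\R^d$, then
$$n'(D_n-\E D_n)\xrightarrow{w}\sum_{j\ge1}\frac{Z_j^2-1}{2\Lambda_j},$$
where the $\Lambda_j$ are the nonzero Neumann eigenvalues of $-p^{-1}{\rm div}(p\nabla\,\cdot\,)$.
\end{enumerate}
\end{Corollary}

\begin{Remark}\rm
For $d>4$ and independent samples of equal size, the quadratic approximation breaks down when $N=n\eps^{d/2}\to0$. An optimal matching gives $S_\eps(P_n,P_n')\le\frac12W_2^2(P_n,P_n')+\eps\log n$. Dropping one marginal constraint gives
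$$S_\eps(P_n,P_n)\ge\eps\log n-\frac\eps n\sum_{i\ne l}e^{-|X_i-X_l|^2/(2\eps)}.$$
Since $\E W_2^2(P_n,P)\lesssim n^{-2/d}$ \cite{BL}, we get $\E D_n\lesssim\eps(N^{-2/d}+N)$. This is negligible compared with $\E U_n\asymp\eps/N$. So the range \eqref{range} in Theorem~\ref{T:quad} is optimal up to the logarithm.
\end{Remark}

\begin{proof}[Proof of Theorem~\ref{T:quad}]
The function $-M(\cdot,y)$ is the second component of $\varphi^\lin_{(\delta_y,P)}$. Hence \eqref{green1} and \eqref{kernels} give
\begin{equation}\label{Mbound}
|M|\lel G\le n/N,\qquad\int M(x,\cdot)^2dP\lel n/N.
\end{equation}

Let $\mu=(\alpha,\beta)$ and $\mu'=\mu+\Delta$, with $\Delta=(\Delta_1,\Delta_2)$, be pairs of probability measures. Insert the potentials of $\mu$ in the dual problem for $\mu'$. By \eqref{opt},
$$S_\eps(\mu')\ge S_\eps(\mu)+\int(f_\mu,g_\mu)\,d\Delta-\eps\iint\xi_\mu\,d\Delta_1\,d\Delta_2.$$
Exchanging the roles of $\mu$ and $\mu'$ yields
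\begin{equation}\label{sandwich}
\Big|S_\eps(\mu')-S_\eps(\mu)-\int(f_\mu,g_\mu)\,d\Delta\Big|\le\eps\Big|\int(\varphi_{\mu'}-\varphi_\mu)\,d\Delta\Big|+\eps\sum_{\xi\in\{\xi_\mu,\xi_{\mu'}\}}\Big|\iint\xi\,d\Delta_1\,d\Delta_2\Big|.
\end{equation}
In particular, the derivative of $D_\eps$ along segments is represented by
$$\Psi_\mu=(f_{\alpha,\beta}-f_{\alpha,\alpha},\ g_{\alpha,\beta}-f_{\beta,\beta}).$$
Subtracting the expansions in Theorem~\ref{T:pot}, we find that w.o.p., for all $t$,
\begin{equation}\label{gradient}
\big\|\Psi_{\mu_t}-\eps t\,\varsigma\,M(P_n-P_m')\big\|_*\lel\kappa\eps/N.
\end{equation}
Integrate against $\mu_1-\mu_0$, using $\delta$-closeness, and then over $t$. This gives $|D_n-U_n|\lel\kappa\eps N^{-3/2}$ w.o.p. Both variables are bounded by a power of $n$, so the second assertion follows.

Now resample one pair in design (B), or one observation in design (U). Let $|\Delta|\le4/n$ be the total variation of the change. With overwhelming probability \eqref{good} holds before and after it, for all three transport problems. By \eqref{two}, the right side of \eqref{sandwich} is then $\lel\eps|\Delta|^2n/N\lesssim\eps|\Delta|/N$. By \eqref{Mbound}, the same bound holds for the quadratic part of the increment of $U_n$. With \eqref{gradient}, the increment of $D_n-U_n$ is therefore $\lel\kappa\eps|\Delta|/N$ w.o.p. It is always at most $n^C|\Delta|$, because potentials have bounded oscillation. The squares $|\Delta|^2$ sum to $O(1/n)$ over all resampled indices. The Efron--Stein inequality and \eqref{sigma} give
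$$\Var(D_n-U_n)\lel\frac{\kappa^2\eps^2}{nN^2}\lesssim\frac{\kappa^2}{N}\sigma_n^2.$$

Finally, expand $U_n$ as a double sum over the independent pairs or observations. By \eqref{Mbound}, its diagonal part has variance $\lel\eps^2/(nN^2)\lesssim\sigma_n^2/N$. The off-diagonal terms are uncorrelated for distinct unordered pairs of indices, since $MP=0$. Their total variance is $\lesssim\sigma_n^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:law}]
By Theorem~\ref{T:quad} and the end of its proof, it suffices to treat the off-diagonal part of $U_n$. This is
$$\frac\eps2\sum_{i\ne l}c_ic_l\langle V_i,V_l\rangle,$$
where $V_i\in\ell^2$ is $(\sqrt{\theta_j}e_j)_j$ evaluated at the $i$th pooled observation, and $c_i$ is $1/n$ or $-1/m$. When $m=\infty$ only the first sample appears. As $\sum c_i^2=1/n'$, the variance is asymptotic to $\sigma_n^2$.

We use Lindeberg's method, replacing the $V_i$ one at a time by centered Gaussian vectors with the same covariance. At step $i$, the statistic depends on $V_i$ only through $\eps c_iR_i$, where $R_i=\sum_{l\ne i}c_l\langle V_i,V_l\rangle$. Its first two moments given the other vectors are unchanged. Whether the vectors are original or Gaussian, \eqref{Mbound} gives
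$$\E\big[\E(\langle V_i,V_l\rangle^2\mid V_i)^2\big]\lel(n/N)^2,\qquad\E\langle V_i,V_l\rangle^4\lel(n/N)^3.$$
Hence $\E R_i^4\lel N^{-2}$. For a test function with three bounded derivatives, the total error is
$$\lel(\eps/\sigma_n)^3N^{-3/2}\sum_i|c_i|^3\lesssim n^{-1/2}.$$
In the Gaussian statistic, restoring the centered diagonal adds a term of variance $O(\sigma_n^2/n)$. The result has the law of $\frac\eps{2n'}\sum_j\theta_j(Z_j^2-1)$. This proves the first assertion.

Let $\eps\to0$. By Lemma~\ref{L:spectrum}, $\theta_1^2/\sum_j\theta_j^2\to0$ when $d\ge4$, and Lyapunov's theorem applies. When $d<4$, the third moment of the normalized series stays bounded below and its fourth moment is bounded. The limit then cannot be Gaussian.

For the centering, $\bar D_n$ is the conditional expectation of $D_n$ given the unordered pooled sample. With $\bar U_n$ defined likewise, $\Var(\bar D_n-\bar U_n)\le\Var(D_n-U_n)$. Since $\sum c_i=0$, $\bar U_n$ is $\eps/(2n')$ times the difference between the diagonal and off-diagonal averages of $M$ over the pooled sample. By \eqref{Mbound} its variance is $\lel\eps^2/(nN^2)$. Thus $\bar D_n-\E D_n=o_{\mathbb P}(\sigma_n)$. Lastly, $\E U_n=\frac\eps{2n'}\sum_j\theta_j$, and Theorem~\ref{T:quad} gives $\E|D_n-U_n|/\sigma_n\lel\kappa(n\eps^{d_*})^{-1/2}$.
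\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:explicit}]
(i) We have $\theta_j=\sum_{l\text{ odd}}\lambda_j^l$ and $\theta_j^2=\sum_{l\ge1}l\lambda_j^{2l}$. By Lemmas~\ref{L:spectrum} and~\ref{L:limits} and dominated convergence,
$$h^d\sum_j\theta_j\to\cH^d(\cX)\sum_{l\text{ odd}}(2\pi l)^{-d/2},\qquad h^d\sum_j\theta_j^2\to\cH^d(\cX)\sum_{l\ge1}l\,(4\pi l)^{-d/2}.$$
In particular $\E U_n\asymp\eps/N$, so Theorem~\ref{T:quad} gives $\E D_n\sim\E U_n$. Also $\sigma_n=o(\E D_n)$, so $\bar D_n/\E D_n\to1$ in probability. The pivot follows by taking the ratio of the two constants.

(ii) Lemma~\ref{L:limits} gives $\eps\theta_j\to1/\Lambda_j$. Lemma~\ref{L:spectrum} gives $\sum_{j>J}\eps^2\theta_j^2\lesssim J^{1-4/d}+h^{4-d}$. The convergence therefore holds in $\ell^2$.
\end{proof}

\section{Application: minimax optimal two-sample tests}\label{S:test}
Let $\Omega=[0,1]^d$, and let $P_n,Q_n$ be independent empirical measures of $P,Q$. The \emph{Sinkhorn test} of level $\mathsf a$ rejects when $D_\eps(P_n,Q_n)$ exceeds the $(1-\mathsf a)$-quantile of its values over all permutations of the pooled sample. By exchangeability, it rejects with probability at most $\mathsf a$ whenever $P=Q$.

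For $L>1$, let $\mathcal C(s,L)$ be the class of pairs $(P,T_\#P)$ such that $P$ has a density on $\Omega$ with values in $[L^{-1},L]$, and $T=\nabla\Phi$ is a Lipschitz bijection of $\Omega$ with
$$L^{-1}I\le\nabla T\le LI,\qquad\|T-{\rm id}\|_{H^{s+1}(\Omega)}\le L.$$
Thus $T$ is the optimal map. As in \cite{HR}, smoothness is imposed on the map and not on the density of $P$.

\begin{Theorem}\label{T:test}
Let $s>d_*/4$, let $\mathsf a,\mathsf b>0$ with $\mathsf a+\mathsf b<1$, and let $\rho_n$ be given by \eqref{rate}. If $d\ge5$, take $\eps=n^{-4/(4s+d)}$. If $d\le4$, take $\eps=n^{-\vartheta}$ with $1/(s+1)<\vartheta<1/2$. There are $c,C>0$ such that, for all large $n$:
\begin{enumerate}[(i)]
\item the Sinkhorn test has power at least $1-\mathsf b$ at every $(P,Q)\in\mathcal C(s,L)$ with $W_2(P,Q)\ge C\rho_n$;
\item every test of level $\mathsf a$ has power less than $1-\mathsf b$ at some $(P,Q)\in\mathcal C(s,L)$ with $W_2(P,Q)\ge c\rho_n$.
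\end{enumerate}
\end{Theorem}

For $d\ge3$ the null mean of the statistic is much larger than the signal $\rho_n^2$. We do not compute that mean. We show that the statistic and the threshold have the same mean up to the signal, by comparing both with a sample from the Wasserstein midpoint of $P$ and $Q$.

\subsection{Proof of Theorem~\ref{T:test}}
Constants may now depend also on $s,\mathsf a,\mathsf b,\vartheta$. The choice of $\eps$ makes $N$ a positive power of $n$, and $\sigma_n\asymp\rho_n^2$ for every reference measure used below.

\medskip\noindent{\it Step 1: The midpoint.}
The map $T$ preserves each face of $\Omega$. Indeed, if $x_i=0<T(x)_i$, then $T(x)-t\mathbf e_i=T(x')$ for some $t>0$ and $x'\in\Omega$, which contradicts strict monotonicity. The case $x_i=1$ is the same.

It follows that the bi-Lipschitz map $J=({\rm id}+T)/2$ sends $\Omega$ onto itself. For $z\in\Omega$, let $x$ minimize $\Phi(x)+|x|^2/2-2z\cdot x$ on $\Omega$. Then $2z-x-T(x)$ lies in the outer normal cone at $x$. Since faces are preserved, it must vanish.

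Put $R=J_\#P$ and $v=J^{-1}-{\rm id}$. Then $v=\nabla\psi$ is a Lipschitz gradient, $R$ and $Q$ have densities bounded above and below, and
$$P=({\rm id}+v)_\#R,\qquad Q=({\rm id}-v)_\#R,\qquad W^2:=W_2^2(P,Q)=4\int|v|^2dR.$$
By interpolation,
\begin{equation}\label{interp}
b:=\|\nabla v\|_{L^2}\lesssim\|\nabla T-I\|_{L^2}\lesssim W^{s/(s+1)}.
\end{equation}
Write $P_n=({\rm id}+v)_\#\alpha$ and $Q_n=({\rm id}-v)_\#\beta$, where $\alpha,\beta$ are independent empirical measures of $R$. Let $m_0=\E D_\eps(\alpha,\beta)$.

\medskip\noindent{\it Step 2: A lower bound for the statistic.}
Define
\begin{gather*}
e(x,y)=(x-y)\cdot(v(x)+v(y))-2(\psi(x)-\psi(y)),\\
e'(x,y)=(x-y)\cdot(v(x)-v(y)),\qquad q(x,y)=\tfrac12|v(x)-v(y)|^2,\qquad u=e-q.
\end{gather*}
Expanding the square,
$$\tfrac12|x+v(x)-y+v(y)|^2=\tfrac12|x-y|^2+u(x,y)+(|v|^2+2\psi)(x)+(|v|^2-2\psi)(y).$$
The function $\frac12|x-y|^2+u$ is the Bregman divergence of $\Phi$ between $x+v(x)$ and $y+v(y)$. Indeed, the two differ by a function of $x$ plus a function of $y$, and both are $O(|x-y|^2)$. In particular it is at least $c|x-y|^2$.

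With $\bar b(x,y)=\int_0^1|\nabla v(y+t(x-y))|\,dt\lesssim1$, we have $|e|+|e'|\lesssim|x-y|^2\bar b$ and $q\lesssim|x-y|^2\bar b^2$ almost everywhere. Jensen's inequality gives, for any fixed $c>0$,
\begin{equation}\label{second}
\iint h^{-d}e^{-c|x-y|^2/\eps}\Big(q+\frac{e^2+e'^2+u^2}{\eps}\Big)dR\,dR\lesssim\eps b^2.
\end{equation}

Use the potentials of $(\alpha,\beta)$ in the dual problem for the cost $\frac12|x-y|^2+u$. This gives
\begin{gather*}
S_\eps(P_n,Q_n)\ge S_\eps(\alpha,\beta)+A_n-\eps\int\big(\exp(-u/\eps)-1\big)d\pi_{\alpha,\beta},\\
A_n=\int(|v|^2+2\psi)\,d\alpha+\int(|v|^2-2\psi)\,d\beta.
\end{gather*}
Use the plans $\pi_{\alpha,\alpha}$ and $\pi_{\beta,\beta}$ in the primal problems. This gives
$$S_\eps(P_n,P_n)\le S_\eps(\alpha,\alpha)+\int(q+e')\,d\pi_{\alpha,\alpha},\qquad S_\eps(Q_n,Q_n)\le S_\eps(\beta,\beta)+\int(q-e')\,d\pi_{\beta,\beta}.$$
By \eqref{good}, the three plans have densities $\lesssim h^{-d}e^{-|x-y|^2/(2\eps)}$ w.o.p. Also $\exp(-t)-1+t\le t^2\max(1,\exp(-t))$. Hence, by \eqref{second}, w.o.p.,
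\begin{gather*}
D_\eps(P_n,Q_n)\ge D_\eps(\alpha,\beta)+A_n+B_n-C_n,\\
B_n=\int e\,d\pi_{\alpha,\beta}-\frac12\int e'\,d(\pi_{\alpha,\alpha}-\pi_{\beta,\beta}),
\end{gather*}
for a variable $C_n\ge0$ with $\E C_n\lesssim\eps b^2$.

The variable $A_n$ has mean $W^2/2$, and variance $\lesssim W^2/n$ by Poincar\'e's inequality. The variable $B_n$ has mean zero, because $e$ is antisymmetric and $\alpha,\beta$ are exchangeable. By Corollary~\ref{C:plans} and \eqref{second}, $\Var(B_n)\lel\eps b^2/n+n^{-10}$. Theorem~\ref{T:quad} and Markov's inequality now show that, with probability at least $1-\mathsf b/2$,
\begin{equation}\label{lower}
D_\eps(P_n,Q_n)\ge m_0+\frac{W^2}2-C\Big(\sigma_n+\frac W{\sqrt n}+\eps b^2+(\log n)^Cb\sqrt{\eps/n}\Big).
\end{equation}

\noindent{\it Step 3: An upper bound for the threshold.}
Let $\Pi_0=R\otimes R$, $\Pi_1=\frac12(P\otimes Q+Q\otimes P)$ and $\Pi_t=(1-t)\Pi_0+t\Pi_1$. Each $\Pi_t$ is exchangeable, with uniformly regular marginals. Let $m_t$ be the mean of the divergence for $n$ i.i.d.\ pairs from $\Pi_t$. We claim that
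\begin{equation}\label{means}
|m_1-m_0|\lel N^{-1/2}W^2+n^{-2}.
\end{equation}

Take $(x,y)\sim\Pi_0$ and an independent uniform sign $\iota$. Then $(x+\iota v(x),y-\iota v(y))\sim\Pi_1$. Complete these two pairs with the same $n-1$ independent pairs from $\Pi_t$. Call the resulting empirical measures $\mu$ and $\mu'=\mu+\Delta$. Then
$$\frac{dm_t}{dt}=n\,\E\big[D_\eps(\mu')-D_\eps(\mu)\big].$$
This is always $O(n)$, so we may restrict to $n^{-3}\le t\le1-n^{-3}$. Each of the two data sets then has density at most $n^3$ with respect to $\Pi_t^{\otimes n}$. So \eqref{good} holds for both w.o.p., with the marginal of $\Pi_t$ as reference measure.

On that event $\|\Psi_\mu\|_*\lesssim\eps\delta$, and hence $|\nabla^2\Psi_\mu|\lel N^{-1/2}$ on $\Omega$. Put $\ell=|v(x)|+|v(y)|$. As $\Psi_\mu$ does not depend on $\iota$, the average over $\iota$ of $\int\Psi_\mu\,d\Delta$ is a second difference. Its absolute value is $\lel N^{-1/2}\ell^2/n$.

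To bound the errors \eqref{sandwich}, let $\ell_1=\min(1,\ell/\eta)$. Every smooth $\varphi$ satisfies $|\int\varphi\,d\Delta|\lesssim\ell_1\|\varphi\|_*/n$. For the same reason, the source in \eqref{exact} satisfies the hypothesis of Lemma~\ref{L:green} with a measure $\nu$ of mass $O(\ell_1/n)$. Thus $\|\varphi_{\mu'}-\varphi_\mu\|_*\lel\ell_1/N$. The right side of \eqref{sandwich} is then $\lel\eps\ell_1^2/(nN)\lel\ell^2/(nN)$, in each of the three transport problems. Since $\E\ell^2\lesssim W^2$, this proves \eqref{means}.

Now permute the pooled sample from $(P,Q)$ uniformly at random, and let $K$ count the observations from $P$ in the first group. Given $K$, the two empirical measures have the same law as under $\Pi_1^{\otimes n}$ given that $K$ pairs come from $P\otimes Q$. Moreover
$$\mathbb P(K=j)=\binom nj^2\Big/\binom{2n}n\le C\,2^{-n}\binom nj.$$
So the law of the permuted statistic is at most $C$ times the law of the statistic under $\Pi_1^{\otimes n}$. By Theorem~\ref{T:quad}, it exceeds $m_1+z\sigma_n$ with probability $O(z^{-2})$. Apply Markov's inequality to the conditional probability of this event given the data. With probability at least $1-\mathsf b/2$, the threshold is at most
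\begin{equation}\label{upper}
m_1+C\sigma_n\le m_0+o(1)W^2+C'\sigma_n.
\end{equation}

\noindent{\it Step 4: Proof of (i).}
Since $\sigma_n\gtrsim1/n$, \eqref{interp} and the arithmetic--geometric mean inequality show that \eqref{lower} exceeds \eqref{upper} as soon as
$$W^2\ge C\Big\{\sigma_n+\Big(1+\frac{(\log n)^C}{n\sigma_n}\Big)\eps\,W^{2s/(s+1)}\Big\}.$$
For $d\ge5$, $n\sigma_n$ is of the order of a positive power of $n$, and $\eps=\rho_n^{2/(s+1)}$. For $d\le4$, $(\log n)^C\eps=o(\rho_n^{2/(s+1)})$. In both cases the inequality holds once $W/\rho_n$ exceeds a constant.

\medskip\noindent{\it Step 5: Proof of (ii).}
We use Ingster's method \cite{Ing}. Let $Q$ be uniform, and let $P$ have density $p=1+\sum_j\iota_j\chi_j$. Here the $\iota_j$ are independent uniform signs, and the $\chi_j$ are orthogonal with mean zero. The chi-square divergence of the resulting mixture from the law under $P=Q$ is
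$$\E\Big(1+\sum_j\iota_j\|\chi_j\|_2^2\Big)^n-1\le\exp\Big(\frac{n^2}2\sum_j\|\chi_j\|_2^4\Big)-1.$$
It suffices to arrange, for small $c$, that $n^2\sum_j\|\chi_j\|_2^4\lesssim c^4$, while every pair lies in $\mathcal C(s,L)$ and has $W\gtrsim c\rho_n$. On $\mathcal C(s,L)$, integration along the segments $[x,T(x)]$ gives $\int f(p-1)\lesssim\|\nabla f\|_2W$. Thus $W\gtrsim\|p-1\|_{H^{-1}}$.

For $d\ge5$, let $\ell=n^{-2/(4s+d)}$ and $\chi_j=c\ell^s\chi((\cdot-z_j)/\ell)$, on about $\ell^{-d}$ disjoint balls $B(z_j,\ell)$. Take $\chi\ne0$ smooth, radial, of mean zero and supported in an annulus inside the unit ball. The optimal map is the monotone radial rearrangement in each ball. It satisfies $|\nabla^l(T-{\rm id})|\lesssim c\ell^{s+1-l}$ for each fixed $l$, so the pair is in the class by interpolation. Finally $n^2\sum_j\|\chi_j\|_2^4\asymp c^4$ and $\|p-1\|_{H^{-1}}\gtrsim c\ell^{s+1}=c\rho_n$.

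For $d\le4$, let $(\phi_j)_{j\in\mathbb N^d}$ be the orthonormal cosine basis. If $d\le3$, take a single function $cn^{-1/2}\phi_j$ with $j\ne0$. If $d=4$, take
$$\chi_j=cn^{-1/2}(\log n)^{-1/4}|j|^{-1}\phi_j,\qquad0<|j|\le n^{c_0},$$
with $c_0=c_0(s)>0$ small. Both estimates follow, using $\sum|j|^{-4}\asymp\log n$ when $d=4$. Also $p\to1$ in $C^{\lceil s\rceil+1}$. Apply the inverse function theorem in H\"older spaces of functions that are even and $2$-periodic in each variable. It solves $\det(I+\nabla^2\psi)=p$ with $\psi\to0$ in $C^{\lceil s\rceil+2}$. The map $T={\rm id}+\nabla\psi$ preserves $\Omega$ and pushes $P$ to $Q$, so the pair is in the class.\qed

\appendix
\section{Auxiliary results on the population problem}\label{A:kernel}

\begin{Lemma}\label{L:examples}
A probability $P=p\,\cH^d|_\cX$ on a Lipschitz $d$-manifold, with $p$ bounded away from $0$ and $\infty$, is $(d,L)$-regular. The constant $L$ depends only on $\cX$ and on the bounds for $p$.
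\end{Lemma}
\begin{proof}
The volume bounds follow from finitely many charts. For Lebesgue measure on a convex body, divide the segment $[x,y]$ into $K=\lceil\ell/r\rceil$ equal parts and apply Cauchy--Schwarz. The map from $(x,y)$ to two consecutive division points has Jacobian $K^{-d}$. This gives $\cE_\ell\lesssim\cE_r$. The charts transfer the inequality to $\cX$ for $\ell$ at most a Lebesgue number $\ell_0$ of the cover. By connectedness, finite chains of overlapping small balls give $\Var_P(f)\lesssim\cE_{\ell_0}(f)$. This also covers $\ell>\ell_0$.
\end{proof}

\begin{Lemma}\label{L:kernel}
Let $P$ be regular and $\tau=\exp(-(\log n)^{3/2})$. For $x,y\in\cX$,
$$k(x,y)\asymp h^{-d}e^{-|x-y|^2/(2\eps)},\qquad\|k\|_{x,y}\lesssim\gamma(x,y),\qquad\|k\|_{x,y}\lesssim k(x,y)+\tau.$$
Moreover $0\le\cA\le1$ on $L^2(P)$, and $(1+\cA)^{-1}$ has norm $O(1)$ on $C(\cX)$.
\end{Lemma}
\begin{proof}
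Write $k(x,y)=u(x)u(y)e^{-|x-y|^2/(2\eps)}$, so that
\begin{equation}\label{scaling}
1/u(x)=\int e^{-|x-y|^2/(2\eps)}u(y)\,dP(y).
\end{equation}
For a ball $B$ of radius $h$, $(\int_Bu\,dP)^2\lesssim\iint_{B\times B}k\,dP\,dP\le P(B)\lesssim h^d$. Covering space by such balls gives $|\nabla^l(1/u)|\lesssim h^{d/2-l}$ for each fixed $l\ge0$. In particular $u\gtrsim h^{-d/2}$. Inserting this in \eqref{scaling} gives $u\lesssim h^{-d/2}$ within distance $h$ of $\cX$. The first two estimates follow. If $|x-y|\le h\log n$, the Gaussian factor varies by a bounded factor on $B_x\times B_y$, and $\|k\|_{x,y}\lesssim k(x,y)$. Otherwise $\|k\|_{x,y}\lesssim\tau$.

The operator $\cA$ is symmetric and Markov, and its kernel is positive definite. Let $\psi=c|\cdot-y|/h$ with $c$ small. Schur's test gives $\|e^\psi\cA e^{-\psi}-\cA\|\le1/2$ on $L^2(P)$, so $\|e^\psi(1+\cA)^{-1}e^{-\psi}\|\le2$. Therefore
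$$|\langle k(x,\cdot),(1+\cA)^{-1}k(y,\cdot)\rangle|\lesssim h^{-d}e^{-c|x-y|/h}.$$
The identity $(1+\cA)^{-1}=1-\cA+\cA(1+\cA)^{-1}\cA$ finishes the proof.
\end{proof}

\begin{Lemma}\label{L:spectrum}
Let $P$ be regular and $\eps\le\eps_0$. Then $1-\lambda_j\asymp\min(1,h^2j^{2/d})$, and $\sum_j\lambda_j^l\lesssim h^{-d}l^{-d/2}$ for all $l\ge1$. Consequently, for a small constant $c$,
$$\theta_j\asymp h^{-2}j^{-2/d}\quad(j\le ch^{-d}),\qquad\sum_{j>ch^{-d}}(\theta_j+\theta_j^2)\lesssim h^{-d}.$$
\end{Lemma}
\begin{proof}
We have $\langle f,(1-\cA)f\rangle=\frac12\iint k\,(f(x)-f(y))^2dP\,dP\gtrsim h^2\cE_h(f)$. Thus $1-\lambda_1\gtrsim h^2$. For $h\le\ell\le1$, partition $\cX$ into $O(\ell^{-d})$ sets of diameter at most $\ell$ and mass of order $\ell^d$. If $f_\ell$ is the average of $f$ on each set, then
\begin{equation}\label{coarse}
\|f-f_\ell\|_2^2\lesssim\ell^2\cE_\ell(f)\lesssim(\ell/h)^2\langle f,(1-\cA)f\rangle.
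\end{equation}
Conversely, there are at least $c\ell^{-d}$ tent functions of radius $\ell$ with disjoint supports. On their span, $\langle f,(1-\cA)f\rangle\lesssim(h/\ell)^2\|f\|_2^2$. The min--max principle gives the first assertion. Also $\sum_j\lambda_j\le\int k(x,x)\,dP\lesssim h^{-d}$. The other assertions follow by splitting the sums at $j=ch^{-d}$.
\end{proof}

\begin{Lemma}\label{L:limits}
Let $P$ be as in Lemma~\ref{L:examples}. As $\eps\to0$, $h^d\sum_j\lambda_j^l\to\cH^d(\cX)(2\pi l)^{-d/2}$ for each integer $l\ge1$. If $\cX$ is the closure of a Lipschitz domain of $\R^d$, then $2(1-\lambda_j)/\eps\to\Lambda_j$ for each $j$.
\end{Lemma}
\begin{proof}
Since $\cX$ is rectifiable, for $P$-almost every $x$ the measures $h^{-d}P(x+h\,\cdot)$ converge vaguely to $p(x)\cH^d$ on a $d$-plane \cite[Theorem~2.83]{AFP}. Fix such an $x$, and let $\mathsf g$ be the standard Gaussian density on that plane. By the proof of Lemma~\ref{L:kernel}, the functions $z\mapsto(p(x)(2\pi)^{d/2}h^d)^{1/2}u(x+hz)$ have locally uniform subsequential limits near the plane. By \eqref{scaling}, any limit $U$ satisfies $U\cdot(\mathsf g*U)=1$ on the plane. It is Lipschitz and bounded above and below.

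We show that $U=1$. Let $a=\inf U$ and $b=\sup U$, so that $a\ge1/b$. A limit of translates of $U$ is a solution $\tilde U\ge a$ with $\tilde U(0)=b$. Then $\mathsf g*\tilde U(0)=1/b\le a$, which forces $\tilde U\equiv a$. Hence $a=b=1$.

It follows that $h^dp(x)k(x+hz,x+hz')\to\mathsf g(z-z')$. By the Gaussian bound on $k$, the kernel $k_l$ of $\cA^l$ satisfies $h^dk_l(x,x)\to p(x)^{-1}(2\pi l)^{-d/2}$ boundedly. Integration against $P$ gives the first assertion.

For the second we argue as in \cite{BBM}. Extend $p$ by zero and write
$$\frac2\eps\langle f,(1-\cA)f\rangle=\iint\Big(\frac{f(x+hz)-f(x)}h\Big)^2\omega_h(x,z)\,dz\,dx,$$
where $\omega_h=h^dk(x,x+hz)p(x)p(x+hz)$. The weights are bounded by $C\mathsf g(z)$ and converge in measure to $p(x)\mathsf g(z)$. For $f$ smooth up to the boundary, the form therefore converges to $\int|\nabla f|^2dP$. Such functions are dense in $H^1$.

Conversely, by \eqref{coarse}, a sequence $f_h$ with bounded norms and bounded forms has a subsequence converging in $L^2$, say to $f$. On compact subsets of ${\rm int}\,\cX\times\R^d$, its difference quotients are bounded in $L^2$ and converge weakly to $z\cdot\nabla f$. Multiply them by $\sqrt{\omega_h}$ and use weak lower semicontinuity. The lower limit of the forms is then at least $\int|\nabla f|^2dP$. The min--max principle concludes.
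\end{proof}

\section{Proof of Lemma~\ref{L:green}}\label{A:green}
Norms and inner products are taken with respect to $\mu$. The function $\hat k\mu$ equals $1+O(\delta)$ in $\|\cdot\|_*$. Solving $\cL w=F$ for $w(x)$ thus gives, for every constant $a$,
\begin{equation}\label{smoothing}
\|w-a\|_x\lesssim\|F\|_x+\int\|k\|_{x,y}|w(y)-a|\,d\mu(y).
\end{equation}

\noindent{\it Step 1: Functional inequalities.}
We claim that, for $h\le\ell\le1$ and $\phi\in L^2(\mu)$,
\begin{equation}\label{nash}
\|\phi\|_2^2\lesssim(\ell/h)^2\cD(\phi,\phi)+\ell^{-d}\|\phi\|_1^2,\qquad\inf_{a\in\R}\|\phi-a\|_2^2\lesssim h^{-2}\cD(\phi,\phi).
\end{equation}
Let $\bar\phi=(\bar\phi_1,\bar\phi_2)$ be the $\mu$-average of $\phi$ on each cell. We have $\hat k\gtrsim h^{-d}$ between points of different copies at distance at most $5h$. Two points of one cell have a set of common neighbors of measure $\gtrsim h^d$. Averaging over it gives $\|\phi-\bar\phi\|_2^2\lesssim\cD(\phi,\phi)$. By Jensen's inequality,
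$$h^{-d}\iint_{|x-y|\le h}(\bar\phi_1(x)-\bar\phi_2(y))^2dP\,dP\lesssim\cD(\phi,\phi).$$
Averaging over common neighbors again, both $h^2\cE_{h/2}(\bar\phi_i)$ and $\|\bar\phi_1-\bar\phi_2\|_{L^2(P)}^2$ are $\lesssim\cD(\phi,\phi)$. The partition used in \eqref{coarse} gives
$$\|f\|_{L^2(P)}^2\lesssim\ell^2\cE_\ell(f)+\ell^{-d}\|f\|_{L^1(P)}^2.$$
Now \eqref{nash} follows from \eqref{regular}.

\medskip\noindent{\it Step 2: Proof of \eqref{green1}.}
The semigroup $\mathsf P_t=e^{-t\cL}$ is symmetric and Markov. Put $r_t=h\sqrt{1+t}$ and $\gamma_z=\gamma(z,\cdot)$, so that $\|\gamma_z\|_1\lesssim1$ and $\|\gamma_z\|_2^2\lesssim h^{-d}$. By \eqref{nash} and Gronwall's lemma,
$$\|\mathsf P_{t/2}\gamma_z\|_2^2\lesssim h^{-d}e^{-cth^2/\ell^2}+\ell^{-d}.$$
Choosing $\ell=\max(h,r_t/\log n)$ gives
\begin{equation}\label{on}
\langle\gamma_x,\mathsf P_t\gamma_z\rangle\lel r_t^{-d}\qquad\text{if }r_t\le\log n.
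\end{equation}
Next let $\psi=|\cdot-z|/(2r_t)$. By symmetry and Schur's test,
$$-\langle\phi,e^\psi\cL e^{-\psi}\phi\rangle\le\iint\hat k(x,y)\big(\cosh(\psi(x)-\psi(y))-1\big)\phi(x)\phi(y)\,d\mu\,d\mu\lesssim\frac{\|\phi\|_2^2}{1+t}.$$
Hence $e^\psi\mathsf P_te^{-\psi}$ has norm $O(1)$, and
\begin{equation}\label{off}
\langle\gamma_x,\mathsf P_t\gamma_z\rangle\lesssim h^{-d}e^{-|x-z|/(2r_t)}.
\end{equation}

Let $a$ be the $\mu$-average of $w$. Since $F=\cL w$ has $\mu$-mean zero, $w-a=\int_0^\infty\mathsf P_tF\,dt$ in $L^2(\mu)$. We estimate $\langle\gamma_x,|w-a|\rangle$. By the spectral gap in \eqref{nash}, the times with $r_t>\log n$ contribute at most $n^Ce^{-c\log^2n}\nu(\cY)$. For the other times, use $|\mathsf P_tF|\lesssim\int\mathsf P_t\gamma_z\,d\nu(z)$. By \eqref{off}, those with $r_t<|x-z|/\log^2n$ are negligible in the same way. Since $dt=2h^{-2}r_t\,dr_t$, \eqref{on} bounds the rest by
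$$\lel\int\int_{\max(h,|x-z|/\log^2n)}^{\log n}h^{-2}r^{1-d}\,dr\,d\nu(z)\lel G\nu(x).$$
By \eqref{smoothing}, $\|w-a\|_x\lel G\nu(x)$. Integration against $\mu_0$ gives $|a|\lel h^{-2}\nu(\cY)\lesssim G\nu(x)$. This proves \eqref{green1}.

\medskip\noindent{\it Step 3: Proof of \eqref{green2}.}
This is a weighted Caccioppoli inequality. Put
$$V=G\nu,\quad V'=G\nu',\quad\chi=\sqrt{V'/V},\quad Y=V'\,H\nu+V\,H\nu',\quad I=\iint G\,d\nu\,d\nu'.$$
By \eqref{kernels}, $\int Y\,d\mu\lel I$. Let $t=1+|x-y|/h$. The ratios $V(x)/V(y)$ and $V'(x)/V'(y)$ lie in $[t^{-d},t^d]$. If $d\le2$, $V$ is constant. If $d>2$, the mean value theorem and Cauchy--Schwarz give
$$|V(x)-V(y)|^2\lesssim t^{2d}\Big(\int\frac{h\,G(y,z)}{h+|y-z|}\,d\nu(z)\Big)^2\le t^{2d}\,V(y)\,H\nu(y).$$
The same holds for $V'$. In all cases,
\begin{equation}\label{weight}
V(y)^2(\chi(x)-\chi(y))^2\lesssim t^C\,Y(y).
\end{equation}

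Abbreviating values at $x,y$ by subscripts, we have the identities
\begin{gather*}
(\chi_xw_x-\chi_yw_y)^2=(w_x-w_y)(\chi_x^2w_x-\chi_y^2w_y)+w_xw_y(\chi_x-\chi_y)^2,\\
\chi_x(w_x-w_y)=(\chi_xw_x-\chi_yw_y)-w_y(\chi_x-\chi_y).
\end{gather*}
Integrate against $\hat k\,d\mu\,d\mu$, and use the equation, \eqref{green1} and \eqref{weight}:
$$\iint\hat k\,\chi_x^2(w_x-w_y)^2d\mu\,d\mu\lesssim\int\chi^2|wF|\,d\mu+\iint\hat k\,w_y^2(\chi_x-\chi_y)^2d\mu\,d\mu\lel\int Y\,d\mu\lel I.$$
The same integral with the constant $\tau$ in place of $\hat k$ is at most $\tau n^C\nu(\cY)\nu'(\cY)\lesssim I$. By Lemma~\ref{L:kernel}, the function $E(x)^2=\int\|k\|_{x,y}(w_x-w_y)^2d\mu(y)$ therefore satisfies $\int\chi^2E^2d\mu\lel I$.

Finally, \eqref{smoothing} with $a=w_x$ gives $\|w-w_x\|_x\lesssim\|F\|_x+E(x)$. Hence
$$[w]_{x,y}\lesssim|w_x-w_y|+E(x)+E(y)+\|F\|_x+\|F\|_y.$$
Square this and integrate against $\|k\|_{x,y}\chi_x^2\,d\mu\,d\mu$. We have $\int\|k\|_{x,y}\chi_x^2\,d\mu(x)\lesssim\chi_y^2$ and $\chi_x^2\|F\|_x^2\lesssim Y(x)$, so the result is $\lel I$. The integrand of \eqref{green2} varies by a bounded factor on products of cells, so $\mu$ may be replaced by $\mu_0$.\qed

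\end{document}
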